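\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\D}{\mathcal{D}}

\title{Combinatorial Contracts by Pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the combinatorial contracts model, an agent chooses a set of hidden, costly
actions, and this set determines the probability that a principal's project
succeeds. D\"utting, Ezra, Feldman, and Kesselheim proved that if the success
probability is a gross substitutes function of $n$ actions, then there are at
most $n(n+1)/2$ critical contracts, and an optimal contract can be found in
polynomial time with value queries.

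We give a short proof of both statements directly from the definition of gross
substitutes. Our algorithm starts at the empty set and repeatedly adds or swaps
one action, always at the least extra cost per unit of extra success
probability. The proof needs no genericity assumption, no perturbation argument,
and no algorithm for demand queries.
\end{abstract}

\section{Introduction}

Contract theory asks how a principal should pay for work that she cannot
observe. In the model of D\"utting, Ezra, Feldman, and Kesselheim~\cite{DEFK},
the work is a subset $S$ of $n$ actions. It costs the agent
$c(S)=\sum_{a\in S}c(a)$, and it makes a project succeed with probability
$f(S)$. The principal offers a share $\alpha$ of the reward, and the agent
responds with a set that maximizes $\alpha f(S)-c(S)$.

As $\alpha$ grows, the success probability of the agent's response jumps at
finitely many \emph{critical values}, and either zero or one of these values is
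an optimal contract. For submodular $f$ there can be exponentially many critical
values, and finding an optimal contract is NP-hard~\cite{DEFK}. The main positive
result of~\cite{DEFK} is that both obstacles disappear when $f$ is gross
substitutes.

\subsection{Our Contribution}

We give a simpler, self-contained proof of this result (Main Theorem~1
of~\cite{DEFK}), including the bound on the number of critical values, which is
shown there to be tight.

\medskip
\noindent\textbf{Main Theorem} (\cite{DEFK})\textbf{:}
If $f$ is gross substitutes, then there are at most $n(n+1)/2$ critical values,
and an optimal contract can be found in polynomial time from value queries.

\paragraph{The difficulty: ties.}
The idea in~\cite{DEFK} is that at a critical value the agent adds one action,
or trades one action for a costlier one. The sum of the cost ranks of his actions
then increases, which can happen only $n(n+1)/2$ times. In the presence of ties,
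however, this description of the agent's behavior is false. For example, if
$f(S)=|S|/n$ and every action costs $1/(2n)$, then at $\alpha=1/2$ his response
jumps from no actions to all of them. The earlier proofs therefore define a class
of generic instances, establish the description for that class, and transfer the
count to all instances by perturbation. They then need a separate procedure,
built on an algorithm for demand queries, to find the critical values.

\paragraph{Our approach.}
We keep the potential function of~\cite{DEFK}, but apply it to the steps of an
algorithm. The algorithm holds one set that is optimal for the agent. It raises
$\alpha$ until an addition or a swap that increases $f$ breaks even, and then
makes that move. Several moves may occur at the same $\alpha$; in the example
above, $n$ moves occur at $\alpha=1/2$. Ties thus need no treatment, and every
step is an addition or a swap by construction. The same sequence of steps both
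finds the critical values and bounds their number.

What remains to be shown is that no other set overtakes the current one before an
addition or a swap does. This is Lemma~\ref{lem:improve}, which we prove by
applying the definition of gross substitutes twice. The proof of the theorem
relies on no outside result.

\subsection{Related Work}

\paragraph{Combinatorial contracts.}
The original proof~\cite{DEFK} starts from the theorem that a greedy algorithm
answers demand queries for gross substitutes. For generic costs, it compares runs
of this algorithm on nearby inputs in a case analysis. Feldman and
Yashin~\cite{FY} extend this method to ultra functions. Deo-Campo Vuong et
al.~\cite{DDPP} and D\"utting et al.~\cite{DFG} show that critical values can
always be enumerated with demand queries, by a recursion that goes back to Eisner
and Severance~\cite{ES}.

The simplest earlier proof that we know of is the geometric one of Baldwin et
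al.~\cite{BDFS}, which is also sketched in Feldman's survey~\cite{Feldman}. It
replaces the case analysis by the characterization of gross substitutes as a
demand type~\cite{BK}. It bounds the number of critical values under a genericity
condition called facet-piercing, removes this condition by perturbation, and
obtains an algorithm by combining the Eisner--Severance recursion with a demand
algorithm. Our proof uses none of these ingredients. Their framework, on the
other hand, covers classes well beyond gross substitutes, which we do not treat.
Their demand algorithm is also related to our procedure: it maintains a demanded
set while changing prices one coordinate at a time.

\paragraph{Gross substitutes functions.}
This class was defined by Kelso and Crawford~\cite{KC}. Gul and
Stacchetti~\cite{GS} characterized it by the \emph{no complementarities} and
\emph{single improvement} properties. Observation~\ref{obs:restrict} is a form of
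the former and Lemma~\ref{lem:improve} is a variant of the latter, so we claim
neither statement as new. The device of adjusting prices to create a tie is also
standard in that literature. The variant that we need has a particularly short
proof, in which prices are only ever raised.

\paragraph{Parametric optimization.}
Following an optimal solution by minimum-ratio pivots is the idea of the
parametric simplex method of Gass and Saaty~\cite{GassSaaty}. Bachtler et
al.~\cite{BFR} give a general adjacency-based version for bi-objective
combinatorial problems. Algorithm~\ref{alg:pivot} applies this idea to the
agent's problem.

\subsection{Paper Structure}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:insights} proves the
one property of gross substitutes that we need. Section~\ref{sec:gs} gives the
algorithm and proves the main theorem.

\section{The Combinatorial Contracts Problem}
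\label{sec:model}

\paragraph{The setting.}
We use the model of~\cite{DEFK}. The actions are $A=\{1,\dots,n\}$. Their costs
are positive, and we number the actions so that
\[
    0<c(1)\le c(2)\le\dots\le c(n).
\]
A set $S\subseteq A$ has cost $c(S)=\sum_{a\in S}c(a)$ and success probability
$f(S)$, where $f:2^A\to[0,1]$ is monotone and $f(\emptyset)=0$. A \emph{value
query} returns $f(S)$ for a given $S$. The principal's reward is normalized to
$1$ for success and $0$ for failure.

\paragraph{Contracts.}
A contract $t$ pays the agent $t(1)\ge0$ upon success and $t(0)\ge0$ upon
failure. The agent maximizes his expected payment minus his cost, and resolves
ties in the principal's favor. The principal maximizes her expected reward minus
the expected payment. The \emph{linear contract} $\alpha\in[0,1]$ has
$t(1)=\alpha$ and $t(0)=0$. For every real $\alpha$, let
\[
    u_\alpha(S)=\alpha f(S)-c(S),\qquad
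    \D(\alpha)=\operatorname*{arg\,max}_{S\subseteq A}u_\alpha(S),\qquad
    V(\alpha)=\max_{S\in\D(\alpha)}f(S).
\]
The linear contract $\alpha$ gives the principal utility $(1-\alpha)V(\alpha)$.
A value $\alpha\in(0,1]$ is \emph{critical} if $V(\alpha)\ne V(\alpha')$ for all
$\alpha'\in[0,\alpha)$.

As noted in~\cite{DEFK}, it suffices to optimize over linear contracts. Indeed,
given $t$, let $\alpha=t(1)-t(0)$. A set $S$ gives the agent $u_\alpha(S)+t(0)$
and the principal $(1-\alpha)f(S)-t(0)$. If $\alpha\in[0,1]$, the linear contract
$\alpha$ induces the same choice and saves $t(0)$. If $\alpha>1$, the principal
gets at most $0$. The same holds if $\alpha<0$, since the agent then chooses
$\emptyset$. In these two cases the linear contract $0$ is at least as good
as~$t$.

\paragraph{Gross substitutes.}
A set is \emph{demanded} at prices $p\in\mathbb{R}^n_{\ge0}$ if it maximizes
$f(S)-\sum_{a\in S}p_a$. The function $f$ is \emph{gross substitutes} if,
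whenever $X$ is demanded at $p$ and $q\ge p$, some set demanded at $q$ contains
$\{a\in X\mid q_a=p_a\}$. We assume from now on that $f$ is gross substitutes.

\section{Structural Insights}
\label{sec:insights}

We write $S+i$ for $S\cup\{i\}$ and $S-j$ for $S\setminus\{j\}$. The
\emph{neighbors} of $S$ are the sets $S+i$ and $S+i-j$ with $i\notin S$ and
$j\in S$. In this section we show that a set that stops being optimal for the
agent as $\alpha$ grows is beaten by one of its neighbors. We use the definition
of gross substitutes in the following form.

\begin{observation}\label{obs:restrict}
Fix prices $p$, and suppose that $W\subseteq A$ contains some demanded set. Then
for every demanded set $X$ there is a demanded set $Y$ with
$X\cap W\subseteq Y\subseteq W$.
\end{observation}

\begin{proof}
Raise the price of every action outside $W$ by $1$. Subsets of $W$ keep their
utility, and all other sets lose utility. Since $W$ contains a demanded set, the
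sets demanded at the new prices are exactly the subsets of $W$ that are demanded
at $p$. By gross substitutes, one of them contains $X\cap W$.
\end{proof}

\begin{lemma}\label{lem:improve}
Let $0\le\alpha<\beta$. If $S\in\D(\alpha)$ and $S\notin\D(\beta)$, then $S$ has
a neighbor $T$ with $u_\beta(T)>u_\beta(S)$.
\end{lemma}

\begin{proof}
Every proper subset $R$ of $S$ has $u_\beta(R)<u_\beta(S)$, because
$S\in\D(\alpha)$ gives
\[
    0<c(S)-c(R)\le\alpha\bigl(f(S)-f(R)\bigr)<\beta\bigl(f(S)-f(R)\bigr).
\]
We now charge a fee for each action outside $S$, just large enough to make $S$
optimal again. Let
\[
    \delta=\max_{X\not\subseteq S}\;
    \frac{u_\beta(X)-u_\beta(S)}{|X\setminus S|},
\]
and let $X$ attain the maximum. Some set beats $S$ at $\beta$, and it is not a
subset of $S$, so $\delta$ is well defined and positive. Set $p_a=c(a)/\beta$ for
$a\in S$ and $p_a=(c(a)+\delta)/\beta$ for $a\notin S$. The sets demanded at $p$
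are the sets $T$ that maximize
\[
    u_\beta(T)-\delta\,|T\setminus S|.
\]
Thus $S$ and $X$ are demanded, and no proper subset of $S$ is. It suffices to
find a demanded neighbor $T$ of $S$, since then $u_\beta(T)=u_\beta(S)+\delta$.

Pick $i\in X\setminus S$. As $S+i$ contains the demanded set $S$,
Observation~\ref{obs:restrict} applied to $X$ gives a demanded set $Y$ with
$i\in Y\subseteq S+i$. If $Y=S+i$, we are done. Otherwise, pick
$j\in S\setminus Y$. As $S+i-j$ contains the demanded set $Y$,
Observation~\ref{obs:restrict} applied to $S$ shows that $S-j$ or $S+i-j$ is
demanded. The former is a proper subset of $S$, so the latter is demanded.
\end{proof}

\section{Optimal Contracts for Gross Substitutes Functions}
\label{sec:gs}

In this section we prove the main theorem, in the following form.

\begin{theorem}\label{thm:main}
For every gross substitutes success probability function $f$ and additive cost
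function $c$, there are at most $n(n+1)/2$ critical values, and
Algorithm~\ref{alg:pivot} finds an optimal contract in polynomial time, using
$O(n^4)$ value queries.
\end{theorem}

\begin{algorithm}[H]
\caption{Optimal contract by pivoting (all ties are broken arbitrarily)}
\label{alg:pivot}
\begin{algorithmic}
\STATE $S_0\gets\emptyset$, \ $\alpha_0\gets0$, \ $k\gets0$
\WHILE{$S_k$ has a neighbor $T$ with $f(T)>f(S_k)$}
    \STATE choose such a neighbor $T$ that minimizes
           $\dfrac{c(T)-c(S_k)}{f(T)-f(S_k)}$
    \STATE $S_{k+1}\gets T$, \ $\alpha_{k+1}\gets$ the minimum ratio, \
           $k\gets k+1$
\ENDWHILE
\RETURN $\alpha_\ell$, where $\ell\in\{0,\dots,k\}$ maximizes
        $(1-\alpha_\ell)f(S_\ell)$
\end{algorithmic}
\end{algorithm}

The algorithm terminates because $f(S_k)$ strictly increases. Let $m$ be the
number of iterations, and put $\alpha_{m+1}=\infty$. In Section~\ref{sec:track}
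we show that the sets $S_k$ are optimal for the agent on consecutive intervals.
In Section~\ref{sec:count} we bound $m$ and deduce the theorem.

\subsection{Tracking the Agent's Demand}
\label{sec:track}

\begin{lemma}\label{lem:track}
For $k=0,\dots,m$, we have $\alpha_k\le\alpha_{k+1}$, and $S_k\in\D(\beta)$ for
every real $\beta$ with $\alpha_k\le\beta\le\alpha_{k+1}$.
\end{lemma}

\begin{proof}
We use induction on $k$. First, $S_k\in\D(\alpha_k)$. For $k=0$ this holds
because costs are positive. For $k\ge1$ it holds because
$S_{k-1}\in\D(\alpha_k)$ by induction, and
$u_{\alpha_k}(S_k)=u_{\alpha_k}(S_{k-1})$ by the definition of $\alpha_k$. In
particular, if $k<m$ then $u_{\alpha_k}(S_k)\ge u_{\alpha_k}(S_{k+1})$, which
rearranges to $\alpha_k\le\alpha_{k+1}$.

Now suppose that $S_k\notin\D(\beta)$ for some $\beta$ with
$\alpha_k<\beta\le\alpha_{k+1}$. By Lemma~\ref{lem:improve}, some neighbor $T$
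beats $S_k$ at $\beta$. It does not beat $S_k$ at $\alpha_k$, so
\[
    \alpha_k\bigl(f(T)-f(S_k)\bigr)\le c(T)-c(S_k)
    <\beta\bigl(f(T)-f(S_k)\bigr).
\]
Hence $f(T)>f(S_k)$, so the loop does not stop at $S_k$. Moreover, the ratio of
$T$ is less than $\beta\le\alpha_{k+1}$. This contradicts the choice of
$\alpha_{k+1}$ as the minimum ratio.
\end{proof}

\subsection{Bounding the Number of Critical Values}
\label{sec:count}

We count the iterations with the potential function of~\cite{DEFK}.

\begin{lemma}\label{lem:count}
The number of iterations satisfies $m\le n(n+1)/2$.
\end{lemma}

\begin{proof}
Let $1\le k\le m$. By Lemma~\ref{lem:track},
$\alpha_k\ge\alpha_1=c(S_1)/f(S_1)>0$, so $c(S_k)>c(S_{k-1})$. Thus each
iteration either adds an action, or replaces an action $j$ by an action $i$ with
$c(i)>c(j)$ and hence $i>j$. In both cases the integer
$\Phi(S)=\sum_{a\in S}a$ increases. It starts at $0$ and never exceeds
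$n(n+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:track}, the intervals $[\alpha_k,\alpha_{k+1})$ for
$k=0,\dots,m$, some of which may be empty, partition $[0,\infty)$. If
$\alpha\in[\alpha_k,\alpha_{k+1})$, then $S_k$ is optimal for the agent both at
$\alpha$ and at some $\beta>\alpha$. A set in $\D(\alpha)$ with a larger success
probability would beat $S_k$ at $\beta$, so $V(\alpha)=f(S_k)$. Thus $V$ is
constant on each interval, and every critical value is among
$\alpha_1,\dots,\alpha_m$. By Lemma~\ref{lem:count}, there are at most $n(n+1)/2$
of them.

The returned value $\alpha_\ell$ lies in $[0,1]$, because $(1-\alpha_k)f(S_k)$ is
zero for $k=0$ and negative whenever $\alpha_k>1$. For any $\alpha\in[0,1]$,
taking $k$ with $\alpha\in[\alpha_k,\alpha_{k+1})$ gives
\[
    (1-\alpha)V(\alpha)\le(1-\alpha_k)f(S_k)\le(1-\alpha_\ell)f(S_\ell)
    \le(1-\alpha_\ell)V(\alpha_\ell),
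\]
where the last inequality uses $S_\ell\in\D(\alpha_\ell)$. Hence $\alpha_\ell$ is
an optimal contract.

Finally, each of the $m+1=O(n^2)$ visited sets has at most $n^2$ neighbors, so
the algorithm makes $O(n^4)$ value queries and computes $O(n^4)$ ratios. Each
ratio is formed directly from the costs and two values of $f$, so all numbers
have polynomial bit length.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFR}
O.~Bachtler, F.~Fritz, and S.~Ruzika.
An adjacency-based algorithm for computing all extreme-supported non-dominated
points of a bi-objective combinatorial optimisation problem.
arXiv:2601.19615, 2026.

\bibitem{BDFS}
E.~Baldwin, P.~D\"utting, M.~Feldman, and M.~Schlesinger.
Combinatorial contracts through demand types.
arXiv:2604.15125, 2026.

\bibitem{BK}
E.~Baldwin and P.~Klemperer.
Understanding preferences: ``Demand types'', and the existence of equilibrium
with indivisibilities.
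\emph{Econometrica}, 87(3):867--932, 2019.

\bibitem{DDPP}
R.~Deo-Campo Vuong, S.~Dughmi, N.~Patel, and A.~Prasad.
On supermodular contracts and dense subgraphs.
In \emph{SODA}, 2024.

\bibitem{DEFK}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Combinatorial contracts.
In \emph{FOCS}, 2021. Full version: arXiv:2109.14260.

\bibitem{DFG}
P.~D\"utting, M.~Feldman, and Y.~Gal-Tzur.
Combinatorial contracts beyond gross substitutes.
In \emph{SODA}, 2024. arXiv:2309.10766.

\bibitem{ES}
M.~J. Eisner and D.~G. Severance.
Mathematical techniques for efficient record segmentation in large shared
databases.
\emph{Journal of the ACM}, 23(4):619--635, 1976.

\bibitem{Feldman}
M.~Feldman.
Combinatorial contract design: Recent progress and emerging frontiers.
arXiv:2510.15065, 2025.

\bibitem{FY}
M.~Feldman and L.~Yashin.
Ultra efficient contracts: Pushing the boundaries of tractable contract design.
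arXiv:2506.18008, 2025.

\bibitem{GassSaaty}
S.~Gass and T.~Saaty.
The computational algorithm for the parametric objective function.
\emph{Naval Research Logistics Quarterly}, 2:39--45, 1955.

\bibitem{GS}
F.~Gul and E.~Stacchetti.
Walrasian equilibrium with gross substitutes.
\emph{Journal of Economic Theory}, 87(1):95--124, 1999.

\bibitem{KC}
A.~S. Kelso and V.~P. Crawford.
Job matching, coalition formation, and gross substitutes.
\emph{Econometrica}, 50(6):1483--1504, 1982.

\end{thebibliography}

\end{document}
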